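\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,noline,noend]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zb}{\overline{z}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{Relative Smoothness Suffices for\\ Monotone Variational Inequalities}
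\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In convex minimisation, Bregman methods need neither a Lipschitz gradient nor a strongly convex kernel: it is enough that the Hessian of the kernel dominates that of the objective. We prove the corresponding statement for monotone variational inequalities. If the Jacobian of the operator is bounded pointwise by $L$ times the Hessian of a Legendre kernel, then the Bregman Golden RAtio ALgorithm with the fixed step-size $1/(20L)$ attains the optimal $O(1/N)$ ergodic rate, and it converges linearly under relative strong monotonicity. The proof rests on a new three point inequality which, up to a universal constant, characterises the pointwise bound. The choice of algorithm matters: for every step-size, we construct instances with $L=1$ on which mirror-prox and optimistic mirror descent cycle, and on which their averages converge to a non-solution. For saddle-point problems with one kernel for each player, we show that this failure cannot occur at small step-sizes. As an application, we obtain a rate for Gaussian communication games which does not depend on the channel.
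\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the \emph{saddle-point problem}
\begin{equation}\label{eq:saddle}
 \min_{x\in\mathcal X}\max_{y\in\mathcal Y}\ \Phi(x,y):=g_1(x)+f(x,y)-g_2(y)
\end{equation}
over finite-dimensional Hilbert spaces, in which $f$ is convex-concave and continuously differentiable on a product of open convex sets, and $g_1,g_2$ are proper, lower semicontinuous (l.s.c.) and convex. With $\Hilbert=\mathcal X\oplus\mathcal Y$, $F=(\nabla_xf,-\nabla_yf)$ and $g(x,y)=g_1(x)+g_2(y)$, it becomes an instance of the monotone \emph{Variational Inequality (VI)}
\begin{equation}\label{eq:VI}
 \text{find $z^*$ such that}\quad \langle F(z^*),z-z^*\rangle+g(z)-g(z^*)\geq0\quad\forall z\in\Hilbert.
\end{equation}
The classical Bregman methods for~\eqref{eq:VI} are mirror-prox~\cite{Nem04} and optimistic mirror descent~\cite{Popov,RS13}. Their standard analysis assumes that $F$ is Lipschitz continuous and that the kernel $h$, which generates the Bregman distance $D_h$, is strongly convex.

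When $F$ is the gradient of a convex function $f$, both assumptions are known to be unnecessary. They can be replaced by \emph{relative smoothness}, that is, by $\nabla^2f\preceq L\nabla^2h$~\cite{BDX,BBT,LFN}. This condition is checked one point at a time, and it allows for singularities and for polynomial growth. Its direct analogue for an operator is
\begin{equation}\label{eq:pointwise}
 |\langle F'(z)a,b\rangle|\leq L\|a\|_z\|b\|_z,\qquad\text{where }\|a\|_z^2:=\langle\nabla^2h(z)a,a\rangle.
\end{equation}
For~\eqref{eq:saddle} with $h(x,y)=h_1(x)+h_2(y)$, this says that $Lh+f$ and $Lh-f$ are convex, which is the smooth adaptability condition of~\cite{BSTV}. Tam and Uteda~\cite{TU} introduced a Bregman version (B-GRAAL) of Malitsky's Golden RAtio ALgorithm~\cite{Mal20}. They asked whether strong convexity can be relaxed in its analysis, and whether Lipschitz continuity can be replaced by a condition like relative smoothness. Behind these lies a question that is not tied to any algorithm: \emph{does~\eqref{eq:pointwise} suffice to solve a monotone VI at the rate $O(1/N)$?}

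Existing results go around this question by assuming an inequality for all triples of points. Cohen, Sidford and Tian~\cite{CST} and Stonyakin et al.~\cite{Sto} analyse mirror-prox under \emph{relative Lipschitzness},
\begin{equation}\label{eq:CST}
 \langle F(z)-F(w),u-w\rangle\leq M\big(D_h(w,z)+D_h(u,w)\big),
\end{equation}
which also covers the setting of~\cite{ABM}. For gradients of convex functions, \eqref{eq:CST} follows from relative smoothness~\cite{CST}. For skew linear operators, Sherman~\cite{She} derived from a second-order condition a different three point property, called area convexity. Jambulapati and Tian~\cite{JT} unified the two by adding $D_h(u,z)$ inside the brackets in~\eqref{eq:CST}. For operators which are neither gradients nor linear, the obstacle is the circulation of $F$ around the triangle with vertices $z,w,u$. This is made explicit by Vyas and Bullins~\cite{VB}, who bound the symmetric part of $F'$ and obtain guarantees with an additive circulation error that does not decay.

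In this paper, we answer the question affirmatively. Our results are the following.
\begin{itemize}
\item Every monotone operator satisfying~\eqref{eq:pointwise} satisfies
\begin{equation}\label{eq:intro3pt}
 \langle F(z)-F(w),u-w\rangle\leq 12L\big(D_h(w,z)+D_h(z,w)\big)+8LD_h(u,w)
\end{equation}
(Theorem~\ref{thm:3pt}). No strong convexity, symmetry coefficient or self-concordance of $h$ is involved. The conditions of~\cite{CST,Sto,JT} all imply~\eqref{eq:pointwise}, and all are strictly stronger (Proposition~\ref{prop:examples} and Example~\ref{ex:strict}).
\item Under~\eqref{eq:pointwise}, B-GRAAL with any averaging parameter $\phi\in(1,2)$ and a fixed step-size of order $1/L$ has an $O(L/N)$ ergodic rate. Its iterates converge if some solution lies in the interior of $\dom h$, and the convergence is linear under relative strong monotonicity (Theorem~\ref{thm:main}).
\item Under~\eqref{eq:pointwise}, no fixed step-size depending only on $L$ works for mirror-prox or for optimistic mirror descent, even in the plane (Theorem~\ref{thm:cycle}). The latter method is the case $\phi=2$ of B-GRAAL, so the restriction $\phi<2$ is sharp.
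\item For~\eqref{eq:saddle} with $h=h_1+h_2$, convexity of $Lh\pm f$ implies~\eqref{eq:CST} with $M=4L$ (Theorem~\ref{thm:saddle}). Thus every guarantee proved under relative Lipschitzness holds for relatively smooth saddle-point problems.
\end{itemize}

Section~\ref{sec:prelim} fixes notation and defines relative smoothness without assuming differentiability. The three point inequalities are proved in Section~\ref{sec:3pt}, and B-GRAAL is analysed in Section~\ref{sec:bgraal}. Section~\ref{sec:cycle} contains the counterexamples and Section~\ref{sec:app} two applications.

\section{Preliminaries}\label{sec:prelim}

Let $\Hilbert$ be a finite-dimensional real Hilbert space, and let $h\colon\Hilbert\to(-\infty,+\infty]$ be \emph{Legendre}: proper, l.s.c., convex, differentiable and strictly convex on $\intr\dom h\neq\emptyset$, with $\|\nabla h\|\to\infty$ at the boundary of this set. Then $\nabla h$ is a homeomorphism from $\intr\dom h$ onto the convex set $\intr\dom h^*$~\cite[Theorem~26.5]{Roc}. The latter set is $\Hilbert$ when $h$ is supercoercive. We write
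\[
 D_h(u,z):=h(u)-h(z)-\langle\nabla h(z),u-z\rangle
\]
for the Bregman distance and
\[
 \Delta_h(z,w):=D_h(z,w)+D_h(w,z)=\langle\nabla h(z)-\nabla h(w),z-w\rangle
\]
for its symmetrisation. Expanding the definition gives the \emph{three point identity}
\begin{equation}\label{eq:identity}
 D_h(u,w)+D_h(w,z)-D_h(u,z)=\langle\nabla h(z)-\nabla h(w),u-w\rangle.
\end{equation}
In this section and the next, $C\subseteq\intr\dom h$ is a nonempty convex set and $F\colon C\to\Hilbert$ is continuous.

\begin{definition}\label{def:rs}
Let $L>0$. The operator $F$ is \emph{$L$-smooth relative to $h$} on $C$ if, for all $a,b\in\operatorname{span}(C-C)$,
\begin{equation}\label{eq:rs}
 \langle F'a,b\rangle\leq\frac L2\Big(\langle\nabla^2h\,a,a\rangle+\langle\nabla^2h\,b,b\rangle\Big)
\end{equation}
in the sense of distributions on the relative interior $\ri C$.
\end{definition}

If $F$ is $C^1$ and $h$ is $C^2$, then replacing $(a,b)$ by $(\pm ta,b/t)$ and minimising over $t>0$ shows that~\eqref{eq:rs} is the same as~\eqref{eq:pointwise}.

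\begin{remark}[Reduction to smooth data]\label{rem:smooth}
Convolve $F$ and $h$ (and $f$, when present) with a non-negative mollifier on $\operatorname{span}(C-C)$ of radius $\epsilon$. The results are smooth on the convex set of points of $C$ at distance more than $\epsilon$ from its relative boundary. As $\epsilon\to0$, they converge locally uniformly on $\ri C$, as do the first derivatives of the mollified $h$ and $f$. Monotonicity, (strong) convexity, Lipschitz bounds, \eqref{eq:rs} and inequalities such as~\eqref{eq:CST} and~\eqref{eq:intro3pt} are preserved by averaging translates and by such limits. Moreover, inequalities between points extend from $\ri C$ to $C$ by continuity. In the proofs of Proposition~\ref{prop:examples} and Theorems~\ref{thm:3pt} and~\ref{thm:saddle}, we therefore assume that $C$ is open and that the data are smooth. These proofs use no property of $h$ other than convexity on $C$ and their stated hypotheses.
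\end{remark}

\begin{proposition}[Relatively smooth operators]\label{prop:examples}
The following assertions hold.
\begin{enumerate}[(a)]
\item\label{it:grad} Let $F=\nabla f$, or let $F=(\nabla_xf,-\nabla_yf)$ with $C=C_1\times C_2$ and $h(x,y)=h_1(x)+h_2(y)$. Then $F$ is $L$-smooth relative to $h$ if and only if $Lh\pm f$ are convex on $C$.
\item\label{it:lip} If $F$ is $M$-Lipschitz and $h$ is $\sigma$-strongly convex on $C$, then $F$ is $(M/\sigma)$-smooth relative to $h$.
\item\label{it:converse} If, for all $z,w,u\in C$,
\[
\langle F(z)-F(w),u-w\rangle\leq M\big(\Delta_h(z,w)+D_h(u,w)+D_h(u,z)\big),
\]
then $F$ is $4M$-smooth relative to $h$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $A[a]:=\langle Aa,a\rangle$ and $H:=\nabla^2h$.
\ref{it:grad}~Let $F=\nabla f$. Taking $b=\pm a$ in~\eqref{eq:rs} gives $\pm\nabla^2f\preceq LH$. Conversely, these bounds give
\[
4\langle\nabla^2f\,a,b\rangle=\nabla^2f[a+b]-\nabla^2f[a-b]\leq2L(H[a]+H[b]).
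\]
The saddle-point case reduces to this one by changing the sign of the second block of $b$, which leaves $H[b]$ unchanged.
\ref{it:lip}~We have $\langle F'a,b\rangle\leq\frac M2(\|a\|^2+\|b\|^2)$ and $H\succeq\sigma I$.
\ref{it:converse}~Set $z=w+ta$ and $u=w+tb$, divide by $t^2$ and let $t\to0$. This yields
$\langle F'a,b\rangle\leq M(H[a]+\frac12H[b]+\frac12H[a-b])\leq2M(H[a]+H[b])$.
\end{proof}

By part~\ref{it:converse}, the three point conditions of~\cite{CST,Sto,JT} imply relative smoothness. The converse fails, even for the weakest of them.

\begin{example}\label{ex:strict}
On $C=\R\times(0,\infty)$, let $h(x,y)=\frac12x^2+\alpha(y)$ and $F(x,y)=(x+\rho(y),\alpha'(y))$, where
\[
 \alpha''(y)=1+\frac1{y^2(1+\log^2y)},\qquad\rho'=\sqrt{\alpha''}.
\]
As $y\downarrow0$, we have $\alpha'(y)\to-\infty$ and $\rho(y)\to-\infty$, while $\alpha(y)$ stays bounded because $\int_0^1y\alpha''(y)\,dy<\infty$. In particular, the closure of $h$ is Legendre. With $\tilde a:=(a_1,\rho'(y)a_2)$, we have $\langle\nabla^2h\,a,a\rangle=\|\tilde a\|^2$ and $\langle F'a,b\rangle=\langle\tilde a,\tilde b\rangle+\tilde a_2\tilde b_1$. Hence $F$ is monotone and $2$-smooth relative to $h$. Now take $z=(0,1)$, $w=(0,y)$ and $u=(1,y)$. As $y\downarrow0$, the distances $D_h(w,z)$, $D_h(u,w)$ and $D_h(u,z)$ remain bounded, whereas $\langle F(z)-F(w),u-w\rangle=\rho(1)-\rho(y)\to\infty$.
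\end{example}

\section{The Three Point Inequality}\label{sec:3pt}

The next theorem takes the place of the descent lemma. A pointwise bound on $F'$ cannot simply be integrated along $[w,z]$, since the Bregman distances between $z,w,u$ do not control the curvature of $h$ transversal to this segment. Instead, we use monotonicity to move into the interior of the triangle, and then average with a weight for which the second derivatives of $h$ can be integrated by parts. Working over the whole triangle is also the basis of Sherman's argument~\cite{She} for skew linear operators.

\begin{theorem}\label{thm:3pt}
Let $F$ be monotone and $L$-smooth relative to $h$ on $C$. Then
\begin{equation}\label{eq:3pt}
 \langle F(z)-F(w),u-w\rangle\leq L\big(12\Delta_h(z,w)+8D_h(u,w)\big)\quad\forall z,w,u\in C.
\end{equation}
\end{theorem}
\begin{proof}
By Remark~\ref{rem:smooth}, we may assume that the data are smooth. After scaling $h$, translating, and subtracting a constant from $F$ and an affine function from $h$, we may also assume that $L=1$, $w=0$, $F(0)=0$, $h(0)=0$ and $\nabla h(0)=0$. Set
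\[
 A:=h(z)=D_h(z,w),\qquad B:=h(u)=D_h(u,w),\qquad S:=\langle\nabla h(z),z\rangle=\Delta_h(z,w).
\]
Since $A\leq S$, it suffices to show that $\langle F(z),u\rangle\leq7S+5A+8B$. For $s,t\in[0,1]$, define
\[
 d:=u-z,\qquad e:=z+td,\qquad p:=se,\qquad\psi(s,t):=h(p),\qquad R(s,t):=\langle F(p),e\rangle.
\]
Subscripts denote partial derivatives. We have $\psi(0,t)=\psi_s(0,t)=R(0,t)=0$ and, by convexity,
\begin{equation}\label{eq:psi}
 0\leq\psi(s,t)\leq s\big((1-t)A+tB\big).
\end{equation}
Monotonicity and~\eqref{eq:rs} give $0\leq R_s=\langle F'(p)e,e\rangle\leq\psi_{ss}$. Therefore
\begin{equation}\label{eq:R}
 0\leq R\leq\psi_s,\qquad\text{and in particular}\qquad\langle F(z),z\rangle=R(1,0)\leq S.
\end{equation}
Next, $R_t=\langle F(p),d\rangle+\langle F'(p)(sd),e\rangle$ and $\psi_{tt}=\langle\nabla^2h(p)(sd),sd\rangle$. Applying~\eqref{eq:rs} with $a=-\sqrt{2/3}\,sd$ and $b=\sqrt{3/2}\,e$ yields
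\begin{equation}\label{eq:transversal}
 \langle F(p),d\rangle\leq R_t+\tfrac34\psi_{ss}+\tfrac13\psi_{tt}.
\end{equation}

By monotonicity, $\langle F(z),p-z\rangle\leq\langle F(p),p-z\rangle$. We substitute $p-z=st\,u-(1-s+st)z$ on the left and $p-z=td-(1-s)e$ on the right. Together with~\eqref{eq:R} and~\eqref{eq:transversal}, this gives
\[
 st\,\langle F(z),u\rangle\leq(1-s+st)S+t\big(R_t+\tfrac34\psi_{ss}+\tfrac13\psi_{tt}\big).
\]
Multiply by $36(1-s)(1-t)$ and integrate over $[0,1]^2$. With $W:=36(1-s)t(1-t)$, we obtain
\begin{equation}\label{eq:averaged}
 \langle F(z),u\rangle\leq7S+\iint WR_t+\frac34\iint W\psi_{ss}+\frac13\iint W\psi_{tt}.
\end{equation}
We estimate the three integrals using integration by parts, \eqref{eq:psi} and~\eqref{eq:R}. Since $\int_0^1(1-s)\psi_s\,ds=\int_0^1\psi\,ds$,
\[
 \iint WR_t=36\iint(1-s)(2t-1)R\leq18\int_{1/2}^1(2t-1)\big((1-t)A+tB\big)\,dt=\frac{3A+15B}4.
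\]
Since $\int_0^1(1-s)\psi_{ss}\,ds=\psi(1,t)$,
\[
 \iint W\psi_{ss}\leq36\int_0^1t(1-t)\big((1-t)A+tB\big)\,dt=3(A+B).
\]
Since $\int_0^1t(1-t)\psi_{tt}\,dt=\psi(s,0)+\psi(s,1)-2\int_0^1\psi\,dt\leq s(A+B)$,
\[
 \iint W\psi_{tt}\leq36(A+B)\int_0^1s(1-s)\,ds=6(A+B).
\]
Substituting into~\eqref{eq:averaged} gives $\langle F(z),u\rangle\leq7S+5A+8B$, as required.
\end{proof}

In view of Proposition~\ref{prop:examples}\ref{it:converse}, inequality~\eqref{eq:3pt} characterises relative smoothness of monotone operators up to a universal factor in $L$. Example~\ref{ex:strict} shows that the reversed distance $D_h(z,w)$ cannot be omitted in general. It can be omitted for saddle-point problems in which each player has a separate kernel.

\begin{theorem}\label{thm:saddle}
Let $C=C_1\times C_2$ and $h(x,y)=h_1(x)+h_2(y)$. Suppose that $f$ is convex-concave and that $Lh\pm f$ are convex on $C$. Then $F=(\nabla_xf,-\nabla_yf)$ satisfies
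\[
 \langle F(z)-F(w),u-w\rangle\leq L\big(4D_h(w,z)+3D_h(u,w)\big)\quad\forall z,w,u\in C.
\]
\end{theorem}
\begin{proof}
As before, assume that the data are smooth and that $L=1$. Write $z=(z^1,z^2)$, and likewise for $w$ and $u$. Define
\begin{gather*}
 \chi(s,t):=f\big(w^1+t(u^1-w^1),\,w^2+s(z^2-w^2)\big),\\
 \alpha_1(t):=h_1\big(w^1+t(u^1-w^1)\big),\qquad\alpha_2(s):=h_2\big(w^2+s(z^2-w^2)\big),\\
 A:=D_{h_2}(w^2,z^2)=\int_0^1s\alpha_2''(s)\,ds,\qquad B:=D_{h_1}(u^1,w^1)=\int_0^1(1-t)\alpha_1''(t)\,dt.
\end{gather*}
The contribution of the first block to $\langle F(z)-F(w),u-w\rangle$ is $T_1+T_2$, where
\[
 T_1:=\langle\nabla_xf(z^1,z^2)-\nabla_xf(w^1,z^2),u^1-w^1\rangle,\qquad T_2:=\chi_t(1,0)-\chi_t(0,0).
\]
The Bregman distance of $f(\cdot,z^2)$ lies between $0$ and $D_{h_1}$. Hence, as in~\cite{CST}, identity~\eqref{eq:identity} for this function gives $T_1\leq D_{h_1}(w^1,z^1)+B$.

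To estimate $T_2$, note that $0\leq\chi_{tt}\leq\alpha_1''$, $-\alpha_2''\leq\chi_{ss}\leq0$ and $\chi_{st}\leq\frac12(\alpha_1''+\alpha_2'')$. Consider
\[
 m(s):=\int_0^12(1-t)\chi_t\,dt=\chi_t(s,0)+\int_0^1(1-t)^2\chi_{tt}\,dt=2\int_0^1\chi\,dt-2\chi(s,0).
\]
These three expressions give, respectively,
\[
 m'\leq\tfrac12\alpha_2''+B,\qquad0\leq m(s)-\chi_t(s,0)\leq B,\qquad m''\geq-2\alpha_2''.
\]
Consequently,
\[
 T_2-B\leq m(1)-m(0)=\int_0^12s\,m'(s)\,ds-\int_0^1s(1-s)m''(s)\,ds\leq(A+B)+2A.
\]
Altogether, $T_1+T_2\leq D_{h_1}(w^1,z^1)+3D_{h_2}(w^2,z^2)+3D_{h_1}(u^1,w^1)$. Applying the same argument to $-f$ with the blocks interchanged, and adding the two bounds, completes the proof.
\end{proof}

\section{The Bregman Golden Ratio Algorithm}\label{sec:bgraal}

We now turn to the VI~\eqref{eq:VI}, under the following assumptions.
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{ass:g} The function $g\colon\Hilbert\to(-\infty,+\infty]$ is proper, l.s.c.\ and convex.
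\item\label{ass:h} The kernel $h$ is Legendre, the set $C:=\dom g\cap\intr\dom h$ is nonempty, and either $h$ is supercoercive or $C$ is bounded.
\item\label{ass:F} The operator $F\colon C\to\Hilbert$ is continuous, monotone and $L$-smooth relative to $h$ on $C$.
\end{enumerate}
Since $F$ may be singular at the boundary of $\dom h$, we understand solutions in the sense of Minty, and set
\[
 \Omega:=\{z^*\in\cl C:\ \langle F(u),z^*-u\rangle+g(z^*)-g(u)\leq0\quad\forall u\in C\}.
\]
By Minty's lemma, $\Omega\cap C$ is the set of points of $C$ which solve~\eqref{eq:VI}. We also write
\[
 U:=\dom g\cap\dom h,\qquad G(z,u):=\langle F(z),z-u\rangle+g(z)-g(u)\quad(z\in C,\ u\in U).
\]
Note that the half-open segment $[z,u)$ lies in $C$ whenever $z\in C$ and $u\in U$.

Algorithm~\ref{alg} is the fixed step-size B-GRAAL of~\cite{TU}, with a general averaging parameter $\phi$ and a particular first step. Its step-size is limited by
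\[
 \kappa:=\min\{\phi-1,\ \phi(2-\phi)\}.
\]
This number is largest at the golden ratio $\varphi=\frac{1+\sqrt5}2$, where $\kappa=1/\varphi$ and $\lambda=1/(20L)$ is admissible. In general $\kappa\leq1/\phi$. Indeed, $\phi-1\leq1/\phi$ for $\phi\leq\varphi$, and $1-\phi^2(2-\phi)=(\phi-1)(\phi^2-\phi-1)\geq0$ for $\phi\geq\varphi$.

\begin{algorithm}[!htb]
\caption{B-GRAAL for relatively smooth operators}\label{alg}
\SetKwInput{Init}{Initialisation}
\KwIn{A point $z_0\in C$, a parameter $\phi\in(1,2)$ and a step-size $\lambda\in\left(0,\frac\kappa{12L}\right]$.}
\Init{Set $\zb_1=z_0$ and $z_1=\argmin_z\big\{\langle F(z_0),z\rangle+g(z)+\frac\phi\lambda D_h(z,z_0)\big\}$.}
\For{$k=1,2,\dots$}{
\begin{align*}
 z_{k+1}&=\argmin_{z\in\Hilbert}\Big\{\langle F(z_k),z\rangle+g(z)+\frac1\lambda D_h(z,\zb_k)\Big\},\\
 \zb_{k+1}&=(\nabla h)^{-1}\left(\frac{(\phi-1)\nabla h(z_{k+1})+\nabla h(\zb_k)}\phi\right).
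\end{align*}
}
\end{algorithm}

Throughout this section, $\beta:=1/\phi\in(\frac12,1)$. We first check that the iterates exist and rewrite the iteration in the dual variable.

\begin{lemma}\label{lem:defined}
Suppose Assumptions~\ref{ass:g}--\ref{ass:F} hold. Then Algorithm~\ref{alg} is well-defined, $(z_k)\subseteq C$ and $(\zb_k)\subseteq\intr\dom h$. Moreover, there are $\xi_{k+1}\in\partial g(z_{k+1})$, $k\geq0$, such that the vectors $v_k:=\lambda(F(z_k)+\xi_{k+1})$ satisfy
\begin{equation}\label{eq:dual}
 \nabla h(\zb_k)=\nabla h(z_k)+\beta v_{k-1},\qquad\nabla h(z_{k+1})-\nabla h(z_k)=\beta v_{k-1}-v_k\qquad\forall k\geq1.
\end{equation}
\end{lemma}
\begin{proof}
Since $g$ has an affine minorant and $U\subseteq\cl C$, each subproblem is coercive by~\ref{ass:h}, and so has a minimiser. The subdifferential sum rule applies because $C\neq\emptyset$. Hence each minimiser belongs to $\dom\partial g\cap\dom\partial h\subseteq C$, and it is unique by strict convexity. The point $\zb_{k+1}$ exists because the range of $\nabla h$ is convex. The optimality conditions read $\nabla h(z_1)=\nabla h(z_0)-\beta v_0$ and $\nabla h(z_{k+1})=\nabla h(\zb_k)-v_k$ for $k\geq1$. Combining these with the definition of $\zb_k$ gives~\eqref{eq:dual}.
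\end{proof}

The next lemma contains the energy estimate. Compared with the analyses in~\cite{Mal20,TU}, the new difficulty is that~\eqref{eq:3pt} charges the \emph{symmetrised} distance between consecutive iterates. We recover this quantity from~\eqref{eq:step3} below, with a coefficient that is positive because $\phi<2$. The parameter $\theta$ equals $1$ except in the proof of the linear rate.

\begin{lemma}\label{lem:energy}
Suppose Assumptions~\ref{ass:g}--\ref{ass:F} hold. Let $u\in U$ and $\theta\in[1,\phi]$, and set
\[
 V_k:=\beta\langle v_{k-1},z_k-u\rangle+m\kappa\Delta_h(z_k,z_{k-1}),\qquad\text{where }m:=\frac\theta{\phi(\phi-1)}.
\]
Then, for all $k\geq1$,
\begin{gather}
 D_h(u,z_{k+1})+\theta V_{k+1}+(1-\theta\beta)\lambda G(z_k,u)+\tfrac13D_h(z_{k+1},z_k)\leq D_h(u,z_k)+V_k,\label{eq:energy}\\
 V_k\geq\beta\lambda G(z_k,u)-\beta\kappa D_h(u,z_k).\label{eq:lower}
\end{gather}
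Moreover,
\begin{equation}\label{eq:initial}
 D_h(u,z_1)+V_1\leq E(u):=D_h(u,z_0)+D_h(z_0,z_1).
\end{equation}
\end{lemma}
\begin{proof}
We use the abbreviations $D_k:=D_h(u,z_k)$, $G_k:=G(z_k,u)$, $P_k:=D_h(z_{k+1},z_k)$, $S_k:=\Delta_h(z_{k+1},z_k)$ and
\[
 R_k:=\langle v_{k-1},z_k-u\rangle,\quad t_k:=\langle v_{k-1},z_k-z_{k+1}\rangle,\quad e_k:=\lambda\langle F(z_{k-1})-F(z_k),z_{k+1}-z_k\rangle.
\]
Note that $m\geq\beta$ and $m\kappa\leq\theta/\phi\leq1$. Since $12\lambda L\leq\kappa$, Theorem~\ref{thm:3pt} gives
\begin{equation}\label{eq:test}
 \lambda\langle F(z_{k-1})-F(z_k),x-z_k\rangle\leq\kappa\big(S_{k-1}+\tfrac23D_h(x,z_k)\big)\quad\forall x\in C.
\end{equation}
This extends to $x\in U$ on applying it at $z_k+t(x-z_k)$, using convexity of $D_h(\cdot,z_k)$, and letting $t\uparrow1$.

By~\eqref{eq:identity} and~\eqref{eq:dual}, $D_{k+1}+P_k-D_k=\langle\beta v_{k-1}-v_k,z_{k+1}-u\rangle$. That is,
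\begin{equation}\label{eq:step1}
 D_{k+1}+R_{k+1}=D_k+\beta R_k-P_k-\beta t_k.
\end{equation}
The subgradient inequalities for $\xi_{k+1}$ and $\xi_k$ give
\begin{align*}
 R_{k+1}&\geq\lambda\big(\langle F(z_k),z_{k+1}-u\rangle+g(z_{k+1})-g(u)\big),\\
 t_k+e_k&\geq\lambda\big(\langle F(z_k),z_k-z_{k+1}\rangle+g(z_k)-g(z_{k+1})\big),
\end{align*}
and their sum is
\begin{equation}\label{eq:step2}
 \lambda G_k\leq R_{k+1}+t_k+e_k.
\end{equation}
Using~\eqref{eq:dual} again, followed by monotonicity of $\partial g$, we obtain
\begin{equation}\label{eq:step3}
 S_k=(1-\beta)t_k+\langle v_{k-1}-v_k,z_{k+1}-z_k\rangle\leq(1-\beta)t_k+e_k.
\end{equation}

Now set $\gamma:=1-\theta\beta\geq0$ and $c:=\frac{\beta-\gamma}{1-\beta}=\frac{\theta+1-\phi}{\phi-1}>0$, so that $\gamma+c=m$. Adding $\gamma$ times~\eqref{eq:step2} and $c$ times~\eqref{eq:step3} to~\eqref{eq:step1} eliminates $t_k$:
\begin{equation}\label{eq:combined}
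 D_{k+1}+\theta\beta R_{k+1}+cS_k+\gamma\lambda G_k\leq D_k+\beta R_k-P_k+me_k.
\end{equation}
By~\eqref{eq:test} with $x=z_{k+1}$, we have $me_k\leq m\kappa S_{k-1}+\frac23P_k$. Furthermore, $c\geq\theta m\kappa$. Indeed, this is equivalent to $\phi(\theta+1-\phi)-\theta^2\kappa\geq0$. The left side is concave in $\theta$, and it is non-negative at $\theta=1$ and at $\theta=\phi$ because $\kappa\leq\phi(2-\phi)$ and $\kappa\leq1/\phi$. Substituting both estimates into~\eqref{eq:combined} proves~\eqref{eq:energy}.

Next, the subgradient inequality for $\xi_k$ and~\eqref{eq:test} with $x=u$ yield
\[
 R_k\geq\lambda G_k-\lambda\langle F(z_{k-1})-F(z_k),u-z_k\rangle\geq\lambda G_k-\kappa(S_{k-1}+D_k),
\]
which implies~\eqref{eq:lower} since $m\geq\beta$. Finally, \eqref{eq:identity} and $\nabla h(z_0)-\nabla h(z_1)=\beta v_0$ give $D_1+\beta R_1=D_h(u,z_0)-D_h(z_1,z_0)$. Adding $m\kappa S_0\leq S_0$ proves~\eqref{eq:initial}.
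\end{proof}

We can now prove our main convergence result.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:g}--\ref{ass:F} hold. Let $(z_k)$ and $(\zb_k)$ be generated by Algorithm~\ref{alg}, let $E$ be as in~\eqref{eq:initial}, and define
\[
 \hat z_N:=\frac{(\phi-1)(z_1+\dots+z_{N-1})+z_N}{(\phi-1)(N-1)+1}.
\]
\begin{enumerate}[(a)]
\item\label{it:ergodic} For all $N\geq1$ and $u\in C$,
\begin{equation}\label{eq:rate}
 \langle F(u),\hat z_N-u\rangle+g(\hat z_N)-g(u)\leq\frac{\phi\,E(u)}{(\phi-1)\lambda N}.
\end{equation}
For $\phi=\varphi$ and $\lambda=1/(20L)$, the right side is at most $53LE(u)/N$. Every cluster point of $(\hat z_N)$ lies in $\Omega$. In the case of~\eqref{eq:saddle}, the same bound holds for $\Phi(\hat x_N,y)-\Phi(x,\hat y_N)$, where $u=(x,y)$ and $\hat z_N=(\hat x_N,\hat y_N)$.
\item\label{it:iterates} If $\Omega\cap C\neq\emptyset$, then $(z_k)$ and $(\zb_k)$ converge to a point of $\Omega\cap C$.
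\item\label{it:linear} Suppose that $\langle F(z)-F(w),z-w\rangle\geq\mu D_h(w,z)$ for some $\mu>0$ and all $z,w\in C$. If $z^*\in\Omega\cap\dom h$, then
\[
 D_h(z^*,z_k)\leq\frac{\phi\,E(z^*)}{1-\kappa}\left(\frac{1+\lambda\mu/\phi}{1+\lambda\mu}\right)^{k-1}\quad\forall k\geq1.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{it:ergodic}~Take $\theta=1$. Summing~\eqref{eq:energy} over $k<N$, and then using~\eqref{eq:lower}, \eqref{eq:initial} and $\beta\kappa<1$, gives
\[
 (\phi-1)\sum_{k=1}^{N-1}G(z_k,u)+G(z_N,u)\leq\frac\phi\lambda E(u).
\]
The weights on the left sum to at least $(\phi-1)N$. By monotonicity, $G(z,u)\geq\langle F(u),z-u\rangle+g(z)-g(u)$, and this minorant is convex in $z$. Thus Jensen's inequality gives~\eqref{eq:rate}, and the stated constant is $20\varphi^2<53$. The claim about cluster points follows from lower semicontinuity of $g$. For~\eqref{eq:saddle}, use instead the convex minorant $G((x',y'),u)\geq\Phi(x',y)-\Phi(x,y')$.

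Before proving the other two parts, we note that
\begin{equation}\label{eq:growth}
 G(z,z^*)\geq\mu D_h(z^*,z)\quad\forall z\in C,\ z^*\in\Omega\cap\dom h,
\end{equation}
where $\mu=0$ in part~\ref{it:iterates}. To see this, let $u_t:=z^*+t(z-z^*)\in C$ for $t\in(0,1)$. The definition of $\Omega$ and convexity of $g$ give $\langle F(u_t),z-z^*\rangle+g(z)-g(z^*)\geq0$. Hence $G(z,z^*)\geq\langle F(z)-F(u_t),z-z^*\rangle\geq\mu D_h(u_t,z)$. Letting $t\downarrow0$ gives~\eqref{eq:growth}, because $h$ is l.s.c.

\ref{it:iterates}~Take $\theta=1$ and any $u\in\Omega\cap C$. By Lemma~\ref{lem:energy} and~\eqref{eq:growth}, the sequence $\eta_k:=D_h(u,z_k)+V_k$ is non-increasing and satisfies $\eta_k\geq(1-\beta\kappa)D_h(u,z_k)$. Therefore $D_h(u,z_k)$ is bounded, $G(z_k,u)\to0$ and $D_h(z_{k+1},z_k)\to0$.

Choose $r>0$ and $M$ such that $h\leq M$ on the closed ball of radius $r$ about $u$. Since $D_h(u+re,z_k)\geq0$ for every unit vector $e$, we have $r\|\nabla h(z_k)\|\leq D_h(u,z_k)+M-h(u)$. Thus $(\nabla h(z_k))$ is bounded. It follows that $(z_k)$ lies in a compact subset of $\intr\dom h$. Indeed, if $h$ is supercoercive, then $(\nabla h)^{-1}$ is continuous on $\Hilbert$. If $C$ is bounded, then so is $(z_k)$, and it cannot approach the boundary, where $\|\nabla h\|\to\infty$.

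On this compact set, $D_h$ is continuous and vanishes only on the diagonal. Hence $z_{k+1}-z_k\to0$ and $\nabla h(z_{k+1})-\nabla h(z_k)\to0$. As $\beta<1$, the recursion~\eqref{eq:dual} implies $v_k\to0$, and so $V_k\to0$.

Let $z_{k_j}\to\tilde z\in\intr\dom h$. Since $G(z_k,u)\geq\langle F(u),z_k-u\rangle+g(z_k)-g(u)$, the values $g(z_k)$ are bounded above, and therefore $\tilde z\in C$. Then $\xi_{k_j+1}=v_{k_j}/\lambda-F(z_{k_j})\to-F(\tilde z)$. The graph of $\partial g$ is closed, so $-F(\tilde z)\in\partial g(\tilde z)$ and $\tilde z\in\Omega\cap C$. We may thus take $u=\tilde z$ above. For this choice $\eta_{k_j}\to0$, whence $\eta_k\to0$ and $D_h(\tilde z,z_k)\to0$. We conclude that $z_k\to\tilde z$, and $\zb_k\to\tilde z$ follows from~\eqref{eq:dual}.

\ref{it:linear}~Take $u=z^*$ and $\theta=\frac{1+\lambda\mu}{1+\beta\lambda\mu}\in(1,\phi)$. Then $(1-\theta\beta)\lambda\mu=\theta-1\geq1-1/\theta$. By~\eqref{eq:energy} and~\eqref{eq:growth}, the sequence $\eta_k:=\frac1\theta D_h(z^*,z_k)+V_k$ satisfies $\theta\eta_{k+1}\leq\eta_k$. Moreover, $\eta_1\leq E(z^*)$ by~\eqref{eq:initial}, and $\eta_k\geq\beta(1-\kappa)D_h(z^*,z_k)$ by~\eqref{eq:lower}. This completes the proof.
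\end{proof}

\begin{remark}\label{rem:init}
The order $1/N$ in~\eqref{eq:rate} is optimal among dimension-independent rates for deterministic first-order methods, already for the Euclidean kernel~\cite{OX}. The second term of $E(u)$ is known after the first step, and it satisfies
\begin{equation}\label{eq:first}
 D_h(z_0,z_1)\leq\Delta_h(z_0,z_1)=\beta\langle v_0,z_0-z_1\rangle\leq\beta\lambda G(z_0,z_1).
\end{equation}
The special first step serves only to simplify $E$. If the loop is instead started at $k=0$ from arbitrary $z_0\in C$ and $\zb_0\in\intr\dom h$, then~\eqref{eq:dual} still holds. Theorem~\ref{thm:main} is then valid with $E(u)=D_h(u,\zb_1)+\Delta_h(z_1,z_0)$.
\end{remark}

\begin{remark}
The constant $L$ need not be known. It enters the analysis only through~\eqref{eq:test}, which can be tested by minimising a linear function plus $D_h(\cdot,z_k)$ over $\cl C$. This requires no further evaluation of $F$. If one halves $\lambda$ and restarts whenever the test fails, then an initial step-size $\lambda_0$ leads to at most $\max\{0,\lceil\log_2(12\lambda_0L/\kappa)\rceil\}$ restarts. The conclusions of Theorem~\ref{thm:main} hold for the final run.
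\end{remark}

\section{Mirror-Prox and Optimistic Mirror Descent}\label{sec:cycle}

In this section, we show that Theorem~\ref{thm:main} has no counterpart for the two classical methods. For $g=0$, they take the form
\begin{equation}\label{eq:MP}
 \nabla h(w_k)=\nabla h(z_k)-\lambda F(y_k),\qquad\nabla h(z_{k+1})=\nabla h(z_k)-\lambda F(w_k),
\end{equation}
where $y_k=z_k$ for mirror-prox and $y_k=w_{k-1}$ for optimistic mirror descent. In the second case, the initial data are $z_0$ and $w_{-1}$, and eliminating $z_k$ gives
\[
 \nabla h(w_{k+1})-\nabla h(w_k)=\lambda F(w_{k-1})-2\lambda F(w_k).
\]
This is the Bregman form of the forward-reflected-backward method~\cite{MT}. It is also the recursion~\eqref{eq:dual} with $\phi=2$ and step-size $2\lambda$.

\begin{theorem}\label{thm:cycle}
Fix either method in~\eqref{eq:MP} and any $\lambda>0$. There exist a strongly convex $C^\infty$ kernel $h\colon\R^2\to\R$ with bounded Hessian, a strongly monotone $C^\infty$ operator $F\colon\R^2\to\R^2$ which is $1$-smooth relative to $h$, and initial data with the following properties. The sequences $(z_k)$ and $(w_k)$ are periodic and do not contain the zero of $F$, and their averages converge to a point which is not a zero of $F$.
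\end{theorem}
\begin{proof}
We prescribe an orbit on a regular polygon together with values and gradients of the kernel along it, and then interpolate by a kernel whose Hessian has large determinant. Identify $\R^2$ with $\mathbb C$, so that $\langle a,b\rangle=\operatorname{Re}(\bar ab)$. Let $j=1$ for mirror-prox and $j=2$ for optimistic mirror descent.

\emph{Step 1: the orbit.} Put $K:=\max\{1,2/\lambda\}$. Choose an integer $n\geq4$ so large that, with $\delta:=2\pi/n$, the number $\sigma:=\sin\delta$ satisfies $1/\sigma>27K^2$. Set
\[
 \omega:=e^{i\delta},\qquad\tau:=\tan(\delta/2),\qquad\zeta:=1+i\tau,\qquad z_k:=\omega^k,\qquad w_k:=\zeta\omega^k.
\]
We have $\tau\leq\sigma$, $1-\cos\delta=\sigma\tau$, $\omega-1=i\sigma\zeta$ and $w_{k-1}=\bar\zeta\omega^k$. The points $w_k$ are the vertices of a regular $n$-gon. Its edge $[w_{k-1},w_k]$ has length $2\tau$, midpoint $z_k$ and outer unit normal $\omega^k$. On the set $\mathcal O$ of these $2n$ points, define values $\eta$, gradients $q$ and normals $\nu$ by
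\begin{align*}
 \eta(z_k)&:=0,&q(z_k)&:=\omega^k/\sigma,&\nu(z_k)&:=\omega^k,\\
 \eta(w_{k-1})&:=j\sigma\tau^2/2,&q(w_{k-1})&:=\omega^k/\sigma+j\tau\omega^{k-1},&\nu(w_{k-1})&:=\omega^k.
\end{align*}
Then $q(z_{k+1})-q(z_k)=iw_k$. Also, $q(w_k)-q(z_k)=(i+(j-1)\tau)\omega^k$, which equals $iz_k$ if $j=1$ and $iw_{k-1}$ if $j=2$. In terms of the rotation $F_0(x):=-ix$, this reads
\begin{equation}\label{eq:orbit}
 q(w_k)=q(z_k)-F_0(y_k),\qquad q(z_{k+1})=q(z_k)-F_0(w_k).
\end{equation}

\emph{Step 2: local models.} Let $\ell(r):=r^2/2$ for $|r|\leq4\tau$, and $\ell(r):=4\tau|r|-8\tau^2$ otherwise. For a unit vector $\nu$, define
\[
 Q_\nu(x):=\frac\sigma4|x|^2+\frac{2K^2}\sigma\ell(\langle\nu,x\rangle)+K\max\{|x|-2\tau,0\}^2.
\]
This function is even, $\frac\sigma2$-strongly convex, and has a Lipschitz gradient. Almost everywhere on $\{|x|<4\tau\}$, its Hessian dominates $\frac\sigma2I+\frac{2K^2}\sigma\nu\nu^\top$. On $\{|x|>4\tau\}$, the Hessian of the last term dominates $KI$. Therefore
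\begin{equation}\label{eq:det}
 \det\nabla^2Q_\nu\geq K^2\quad\text{almost everywhere}.
\end{equation}
We claim that, for all distinct $p,p'\in\mathcal O$,
\begin{equation}\label{eq:interp}
 \eta(p')-\eta(p)-\langle q(p),p'-p\rangle>Q_{\nu(p)}(p'-p).
\end{equation}
By rotational symmetry, we may assume that $p\in\{1,\bar\zeta\}$. Then $\nu(p)=1$, and the relevant gradients are $q(1)=1/\sigma$ and $q(\bar\zeta)=1/\sigma+j\tau\bar\omega$.

Suppose first that $p'\in\{\bar\zeta,1,\zeta\}$, so that $p'-p$ is imaginary and of length at most $2\tau$. Since $\operatorname{Im}q(1)=0$ and $\operatorname{Im}q(\bar\zeta)=-j\sigma\tau$, the left side of~\eqref{eq:interp} equals $\frac{j\sigma}2|p'-p|^2$ in each of the four cases. The right side equals $\frac\sigma4|p'-p|^2$, which is smaller.

For every other $p'\in\mathcal O$, we have $\operatorname{Re}p'\leq\cos\delta$, so $b:=1-\operatorname{Re}p'\geq\sigma\tau\geq\tau^2$. As $|p'|^2\leq1+\tau^2$, we get $|p'-1|^2\leq\tau^2+2b\leq3b$, and hence $|p'-p|\leq\sqrt{3b}+\tau\leq3\sqrt b$. The left side of~\eqref{eq:interp} is therefore at least
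\[
 \frac b\sigma-6\tau\sqrt b-\sigma\tau^2\geq\Big(\frac1\sigma-7\Big)b>20K^2b.
\]
Since $\ell(r)\leq4\tau|r|$, the right side is at most $\frac94b+8K^2b+9Kb\leq20K^2b$. This proves the claim.

\emph{Step 3: the kernel.} The inequalities~\eqref{eq:interp} are strict and finite in number. Hence there is $\epsilon\in(0,\lambda\sigma/6]$ such that they remain true with $q$ replaced by $q_\epsilon:=(1+i\epsilon)q$. Define
\[
 h_0(x):=\max_{p\in\mathcal O}\big\{\eta(p)+\langle q_\epsilon(p),x-p\rangle+Q_{\nu(p)}(x-p)\big\}.
\]
By~\eqref{eq:interp}, near each $p\in\mathcal O$ the function $h_0$ coincides with the term indexed by $p$. Let $h_1$ be the convolution of $h_0$ with an even, non-negative mollifier of sufficiently small support. Since the functions $Q_\nu$ are even, $\nabla h_1(p)=q_\epsilon(p)$ for all $p\in\mathcal O$. The function $h_1$ is $\frac\sigma2$-strongly convex. Its Hessian is bounded because $h_0-(\frac\sigma4+K)|\cdot|^2$ is Lipschitz.

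Let $A$ be a positive definite matrix with $\det A=1$. By~\eqref{eq:det} and the arithmetic-geometric mean inequality, each term $\psi$ in the maximum satisfies $\tr(A\nabla^2\psi)\geq2K$. Up to a linear change of variables, this says that $\psi(x)-\frac K2\langle A^{-1}x,x\rangle$ is subharmonic. Subharmonicity is preserved by finite maxima and by mollification, so $\tr(A\nabla^2h_1)\geq2K$ everywhere. Taking $A$ proportional to $\nabla^2h_1(x)^{-1}$ gives $\det\nabla^2h_1(x)\geq K^2$ for every $x$. We set $h:=\lambda h_1$, so that $\det\nabla^2h\geq4$ and $\nabla^2h\succeq\frac{\lambda\sigma}2I$.

\emph{Step 4: the operator.} Let $\chi\colon\R^2\to\R^2$ be a $C^\infty$ map supported in $\{|x|\leq\frac12\}$, with $\chi(0)\neq0$ and $\|\chi'\|\leq\frac12$. Define
\[
 F(x):=F_0(x)+\epsilon\big(x+\chi(x)\big).
\]
This operator is $\frac\epsilon2$-strongly monotone. In the notation of~\eqref{eq:pointwise},
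\[
 |\langle F_0(a),b\rangle|=|\det(a,b)|\leq\frac{\|a\|_x\|b\|_x}{\sqrt{\det\nabla^2h(x)}}\leq\frac12\|a\|_x\|b\|_x.
\]
The operator $F-F_0$ is $\frac{3\epsilon}2$-Lipschitz, so it is $\frac12$-smooth relative to $h$ by Proposition~\ref{prop:examples}\ref{it:lip}. Thus $F$ is $1$-smooth relative to $h$.

On $\mathcal O$, we have $F=(1+i\epsilon)F_0\neq0$ and $\nabla h=\lambda(1+i\epsilon)q$. Multiplying~\eqref{eq:orbit} by $\lambda(1+i\epsilon)$ shows that the periodic sequences $(z_k)$ and $(w_k)$ satisfy~\eqref{eq:MP}. Since $\nabla h$ is injective, they are the iterates of the method. Their averages converge to $0$, whereas $F(0)=\epsilon\chi(0)\neq0$.
\end{proof}

\begin{remark}
The instance in Theorem~\ref{thm:cycle} depends on $\lambda$. Each such instance satisfies the hypotheses of Theorem~\ref{thm:main}\ref{it:linear}, so B-GRAAL with $\phi=\varphi$ and the single step-size $1/20$ converges linearly on all of them. For saddle-point problems with a separable kernel, on the other hand, Theorem~\ref{thm:saddle} and~\cite[Proposition~1]{CST} show that mirror-prox has an $O(L/N)$ ergodic rate with step-size $1/(4L)$.
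\end{remark}

\section{Applications}\label{sec:app}

We give two families of problems for which Assumption~\ref{ass:F} follows from a short calculation with derivatives. In both, we take $\phi=\varphi$ and $\lambda=1/(20L)$.

\subsection{Gaussian Communication}

A transmitter chooses a signal covariance $Y$ and an adversary chooses a noise covariance $X$. Both are positive definite $n\times n$ matrices with prescribed traces. Given a channel matrix $H$ and a background noise covariance $\Sigma\succeq0$, the payoff is the information rate
\[
 f(X,Y)=\log\det(\Sigma+X+HYH^\top)-\log\det(\Sigma+X).
\]
The diagonal case is the power allocation game studied numerically in~\cite{TU}. The Lipschitz constant of $F$ depends on the data, and it can be infinite when $\Sigma$ is singular. We let $g$ be the indicator function of the closure of the feasible set, and take $h(X,Y)=-\log\det X-\log\det Y$.

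Put $Z=\operatorname{diag}(X,Y)$. Then $f$ is the difference of two functions of the form $-\log\det(\Sigma+BZB^\top)$. The second derivative of such a function in a direction $W$ is $\|K\widetilde WK^\top\|_F^2$, where
\[
 \widetilde W=Z^{-1/2}WZ^{-1/2},\qquad K=(\Sigma+BZB^\top)^{-1/2}BZ^{1/2}.
\]
As $KK^\top\preceq I$, it lies between $0$ and $\|\widetilde W\|_F^2=\langle\nabla^2h(Z)W,W\rangle$. Hence $h\pm f$ are convex. The same calculation with $\Sigma+X$ as the variable shows that $f$ is convex in $X$, and $f$ is clearly concave in $Y$. By Proposition~\ref{prop:examples}\ref{it:grad}, Assumptions~\ref{ass:g}--\ref{ass:F} hold with $L=1$, whatever the data.

Start from the feasible point $z_0=(X_0,Y_0)$ whose blocks are multiples of the identity. There, $0\preceq-\nabla_Xf\preceq X_0^{-1}$ and $0\preceq\nabla_Yf\preceq Y_0^{-1}$. Thus $G(z_0,z_1)\leq2n$, and $D_h(z_0,z_1)\leq n$ by~\eqref{eq:first}. Given a feasible pair $(X,Y)$, let $u=(X_\epsilon,Y_\epsilon):=(1-\epsilon)(X,Y)+\epsilon z_0$ with $\epsilon=1/(N+1)$. Then $D_h(u,z_0)\leq2n\log(N+1)$. Since $X_\epsilon\succeq(1-\epsilon)X$ and $Y_\epsilon\succeq(1-\epsilon)Y$, both $f(\hat X_N,Y)-f(\hat X_N,Y_\epsilon)$ and $f(X_\epsilon,\hat Y_N)-f(X,\hat Y_N)$ are at most $-n\log(1-\epsilon)\leq n/N$. Theorem~\ref{thm:main}\ref{it:ergodic} therefore gives
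\[
 \sup_Yf(\hat X_N,Y)-\inf_Xf(X,\hat Y_N)\leq\frac{n\big(106\log(N+1)+55\big)}N.
\]
Neither this bound nor the step-size $1/20$ depends on $H$, $\Sigma$ or the power budgets.

\subsection{Operators of Polynomial Growth}

Let $F\colon\Hilbert\to\Hilbert$ be monotone and $C^1$, with $\|F'(z)\|\leq L(1+\|z\|^r)$ for some $r\geq0$. Every monotone polynomial map is of this form. The kernel $h(z)=\frac12\|z\|^2+\frac1{r+2}\|z\|^{r+2}$, used for minimisation in~\cite{LFN}, satisfies $\nabla^2h(z)\succeq(1+\|z\|^r)I$. Hence $F$ is $L$-smooth relative to $h$. For any $g$ satisfying~\ref{ass:g}, Theorem~\ref{thm:main} gives the rate~\eqref{eq:rate} with a step-size that does not depend on the initial point. It also gives convergence of the iterates whenever~\eqref{eq:VI} has a solution.

\section{Conclusion}\label{sec:conc}

We have shown that a pointwise comparison between the Jacobian of a monotone operator and the Hessian of a kernel is enough to solve the associated VI at the optimal rate. The method uses one operator evaluation and one Bregman proximal step per iteration. Under the same hypothesis, mirror-prox and optimistic mirror descent have no safe fixed step-size. Thus the averaging in the golden ratio algorithm has an advantage that cannot be seen in the Euclidean setting.

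Several questions remain open.
\begin{itemize}
\item The constants in~\eqref{eq:3pt} come from one convenient weight on the triangle, and we have not optimised them. The best constants, and the largest step-size that is safe for all kernels, are unknown.
\item When all solutions lie on the boundary of $\dom h$ and $F$ is merely monotone, we have only proved the ergodic guarantee. The behaviour of the iterates is delicate in this case even for Lipschitz operators; see~\cite{Ora} for the entropy on simplices.
\item Our step-size is fixed, or reduced finitely many times. It would be useful to have a rule which follows the local relative smoothness constant in both directions and retains the rate~\eqref{eq:rate}.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{ABM} K.~Antonakopoulos, E.~V. Belmega and P.~Mertikopoulos. An adaptive mirror-prox method for variational inequalities with singular operators. \emph{Advances in Neural Information Processing Systems} 32, 2019.

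\bibitem{BBT} H.~H. Bauschke, J.~Bolte and M.~Teboulle. A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and applications. \emph{Math. Oper. Res.} 42:330--348, 2017.

\bibitem{BDX} B.~Birnbaum, N.~R. Devanur and L.~Xiao. Distributed algorithms via gradient descent for Fisher markets. \emph{ACM Conference on Electronic Commerce}, 2011.

\bibitem{BSTV} J.~Bolte, S.~Sabach, M.~Teboulle and Y.~Vaisbourd. First order methods beyond convexity and Lipschitz gradient continuity with applications to quadratic inverse problems. \emph{SIAM J. Optim.} 28:2131--2151, 2018.

\bibitem{CST} M.~B. Cohen, A.~Sidford and K.~Tian. Relative Lipschitzness in extragradient methods and a direct recipe for acceleration. \emph{Innovations in Theoretical Computer Science}, 2021. arXiv:2011.06572.

\bibitem{JT} A.~Jambulapati and K.~Tian. Revisiting area convexity: faster box-simplex games and spectrahedral generalizations. arXiv:2303.15627, 2023.

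\bibitem{LFN} H.~Lu, R.~M. Freund and Y.~Nesterov. Relatively smooth convex optimization by first-order methods, and applications. \emph{SIAM J. Optim.} 28:333--354, 2018.

\bibitem{Mal20} Y.~Malitsky. Golden ratio algorithms for variational inequalities. \emph{Math. Program.} 184:383--410, 2020.

\bibitem{MT} Y.~Malitsky and M.~K. Tam. A forward-backward splitting method for monotone inclusions without cocoercivity. \emph{SIAM J. Optim.} 30:1451--1472, 2020.

\bibitem{Nem04} A.~Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. \emph{SIAM J. Optim.} 15:229--251, 2004.

\bibitem{Ora} F.~Orabona. Last-iterate convergence of optimistic multiplicative weight update. arXiv:2606.11773, 2026.

\bibitem{OX} Y.~Ouyang and Y.~Xu. Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems. \emph{Math. Program.} 185:1--35, 2021.

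\bibitem{Popov} L.~D. Popov. A modification of the Arrow--Hurwicz method for search of saddle points. \emph{Math. Notes} 28:845--848, 1980.

\bibitem{RS13} A.~Rakhlin and K.~Sridharan. Optimization, learning, and games with predictable sequences. \emph{Advances in Neural Information Processing Systems} 26, 2013.

\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{She} J.~Sherman. Area-convexity, $\ell_\infty$ regularization, and undirected multicommodity flow. \emph{ACM Symposium on Theory of Computing}, 2017.

\bibitem{Sto} F.~Stonyakin, A.~Tyurin, A.~Gasnikov, P.~Dvurechensky, A.~Agafonov, D.~Dvinskikh, M.~Alkousa, D.~Pasechnyuk, S.~Artamonov and V.~Piskunova. Inexact relative smoothness and strong convexity for optimization and variational inequalities by inexact model. arXiv:2001.09013, 2020.

\bibitem{TU} M.~K. Tam and D.~J. Uteda. Bregman golden ratio algorithms for variational inequalities. arXiv:2208.05102, 2022.

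\bibitem{VB} A.~Vyas and B.~Bullins. Mirror-free proximal methods. arXiv:2603.20918, 2026.

\end{thebibliography}
\end{document}
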